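\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathscr F}
\newcommand{\HDir}{\mathscr H}
\newcommand{\Rat}{\mathcal R}
\newcommand{\B}{\mathsf B}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\title[Norms of homogeneous Dirichlet polynomials]{The Norm Comparison Problem for Homogeneous Dirichlet Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30B50; Secondary 11K65, 60G57}

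\begin{document}

\begin{abstract}
We determine all $m=m(N)$ for which the $\HDir^{2k}$- and $\HDir^2$-norms of
\[
 \sum_{n\le N,\ \Omega(n)=m}n^{-s}
\]
are comparable. This solves a problem of Saksman and Seip, whose answer was known for $k=2$. They asked it for integers $k\ge2$, and we treat every real $k\ge2$. Put $L=\log\log N$ and set aside the degenerate case in which $N/2^m$ is bounded. For $k\le3$, the norms are comparable exactly when $m/L$ stays a fixed distance below $1/k$. For $k>3$, comparability continues beyond $m=L/k$ and holds exactly when
\[
 km\le L+\sqrt{L\Bigl(\tfrac{k-3}2\log L+\tfrac{k-1}2\log\log L+O(1)\Bigr)}.
\]
We also find the order of magnitude of the $2k$-th moment, uniformly for $1\le m\le L$. The upper bound comes from a cluster decomposition of an Euler-product integral. The lower bound uses martingale differences with nonnegative Fourier coefficients as test functions.
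\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Homogeneous Dirichlet polynomials and the comparison problem}

Let $\chi$ be a Steinhaus random multiplicative function: the values $\chi(p)$ at primes are independent and uniform on the unit circle $\T$, and $\chi$ is completely multiplicative. The norms of the Hardy spaces of Dirichlet series \cite{HLS,Bayart} are given by
\[
 \Bigl\lVert\sum_na_nn^{-s}\Bigr\rVert_{\HDir^q}^q=\E\Bigl|\sum_na_n\chi(n)\Bigr|^q .
\]
Write $\Omega(n)$ for the number of prime factors of $n$, counted with multiplicity. The part of $\sum_{n\le N}\chi(n)$ that is homogeneous of degree $m$ in the variables $\chi(p)$ is
\[
 D=D_{N,m}=\sum_{n\le N,\ \Omega(n)=m}\chi(n).
\]
Its second moment is $\pi_m(N)=\#\{n\le N:\Omega(n)=m\}$. We study the ratio
\[
 \Rat_k(N,m)=\frac{\E|D|^{2k}}{(\E|D|^2)^k},\qquad N\ge16,\quad 2\le2^m\le N .
\]

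Hough \cite{Hough} considered such sums for random signs. He proved by the method of moments that they are asymptotically Gaussian when the number of prime factors is $o(\log\log\log N)$. Harper \cite{Harper13} extended the central limit theorem to $o(\log\log N)$ prime factors by a martingale argument, which does not estimate the higher moments. In their work on Helson's problem, Bondarenko and Seip \cite{BS} showed that boundedness of $\Rat_2$ requires $m$ to stay strictly below $\frac12\log\log N$, and that this suffices.

Referring to Hough's work, Saksman and Seip asked for the corresponding result for higher moments \cite[Problem~4.2]{SS}: given an integer $k>1$, for which $m=m(N)$ is $\Rat_k(N,m)$ bounded?

The moments of the full sum $\sum_{n\le N}\chi(n)$ are now understood. Its even moments were evaluated in \cite{HNR,HL}, and Harper \cite{Harper20,Harper19} found the order of all its positive moments. These results do not determine $\Rat_k$, since the relevant homogeneous parts contribute a negligible proportion of the full moment. The moment condition for multiplicative cascades \cite{KP} suggests the answer ``$m$ stays strictly below $k^{-1}\log\log N$''. We show that this is correct for $k\le3$ and incorrect for every $k>3$.

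\subsection{Main theorem and the order of the moments}

Throughout, $L=\log\log N$ and $x_+=\max(x,0)$.

\begin{theorem}\label{thm:main}
Let $k\ge2$ be real. The ratio $\Rat_k$ is bounded on a family of pairs $(N,m)$ if and only if there is a constant $C>0$ such that each pair in the family satisfies either $N\le C2^m$ or the following condition:
\begin{align}
 m&\le\Bigl(\frac1k-\frac1C\Bigr)L &&\text{if }2\le k\le3,\label{eq:small-k}\\
 (km-L)_+^2&\le L\Bigl(\frac{k-3}2\log L+\frac{k-1}2\log\log L+C\Bigr)&&\text{if }k>3.\label{eq:large-k}
\end{align}
\end{theorem}

The alternative $N\le C2^m$ is the case in which $D$ has boundedly many terms. The main ingredient in the proof is a two-sided estimate. Put
\begin{equation}\label{eq:parameters}
 \beta=\frac{k-1}2,\qquad \Delta=km-L,\qquad U=\frac{L}{|\Delta|+\sqrt L},\qquad Q(x)=x\log x-x+1 .
\end{equation}

\begin{theorem}[Order of the moments]\label{thm:order}
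Let $k\ge2$ be real. Uniformly for $1\le m\le L$,
\begin{equation}\label{eq:order}
 \Rat_k(N,m)\asymp_k\int_0^U\frac{\dd x}{(1+x)^{\beta}}
 +\mathbf 1_{\{\Delta>\sqrt L\}}\,\frac{\sqrt L}{\Delta^{\beta}}\,(\log N)^{Q(km/L)} .
\end{equation}
The upper bound holds for every real $k>1$.
\end{theorem}

For example, when $m=\lceil L/k\rceil$ and $N$ is large, we obtain
\[
 \Rat_2\asymp(\log\log N)^{1/4},\qquad \Rat_3\asymp\log\log\log N,\qquad \Rat_k\asymp_k1\quad(k>3).
\]
We do not prove the lower bound for $1<k<2$, which lies outside the range of the problem.

\subsection{Proof structure and main ideas}

We prove Theorem~\ref{thm:order} in the form $\Rat_k\asymp\int_0^LT(u)\dd u$, where
\begin{equation}\label{eq:T}
 T(u)=(1+u)^{-\beta}e^{-(k-1)u}\Bigl(1+\frac{(k-1)u}L\Bigr)^{km}.
\end{equation}
The parameter $u$ corresponds to the primes with $\log p\le e^u$, and to intervals of length $e^{-u}$ on the critical line.

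\medskip\noindent\emph{(1) Passing to an Euler product.}
Following the general plan of Harper \cite{Harper19}, we bound $\E|D|^{2k}$ by the $k$-th moment of $\int_0^1|H(t)|^2\dd t$. Here $H$ is a homogeneous part of a random Euler product. We carry out this step with Stein's inequality and vector-valued frequency projections, a combination used by Chen, Fang, Guo, Hou, Shao and Zhou \cite[Section~7]{Chen}.

\medskip\noindent\emph{(2) Clusters.}
We expand the $\lceil k\rceil$-th power of the integral and sort the resulting points according to their distances. For a configuration of diameter about $e^{-u}$, we majorize $|H|^2$ by an average of exponentials in which each prime factor has weight
\begin{equation}\label{eq:lambda}
 \lambda_u=\frac m{L+(k-1)u}.
\end{equation}
Letting the weight depend on $u$ is what gives the precision of \eqref{eq:large-k}.

\medskip\noindent\emph{(3) Test functions.}
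For each $u$ we pair $|D|^2$ with a martingale difference whose Fourier coefficients are nonnegative. Positivity reduces the pairing to a count of integers. The martingale property allows us to add the contributions of different scales.

\medskip\noindent\textbf{Why $k=3$ is critical.}
A homogeneous part of an Euler product can be large because the sum over small primes is large in any complex direction. Nearby points profit from this together only if they use the same direction, up to an angle of about $u^{-1/2}$. This is the origin of the factor $(1+u)^{-\beta}$ in \eqref{eq:T}. When $km=L$, the remaining factors are comparable to one for $u\le\sqrt L$. The integral of $T$ then stays bounded precisely when $\beta>1$.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects the tools. Sections~\ref{sec:reduction} and~\ref{sec:euler} prove the upper bound, and Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:proof} treats $m>L$ and completes the proofs. Section~\ref{sec:consequences} gives some consequences.

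\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions and classical results}

Fix $k>1$. Implied constants may depend on $k$, and $\norm\cdot_q$ is the $L^q$-norm of a random variable. We may assume that $N$ is large, since $\Rat_k\asymp1$ for bounded $N$. The letters $p,P,P'$ denote primes, and $\F_y$ is the $\sigma$-field generated by $\chi(p)$, $p\le y$. Tori carry normalized Haar measure. The characters of the infinite torus are $\chi(a/b)=\chi(a)\overline{\chi(b)}$, indexed by the positive rationals.

Besides the estimates of Chebyshev and Mertens, we use the Sathe--Selberg theorem \cite[Theorem~7.19]{MV}. For large $x$ and $1\le j\le\frac32\log\log x$, it gives
\begin{equation}\label{eq:SS}
 \pi_j(x)\asymp\frac x{\log x}\,\frac{(\log\log x)^{j-1}}{(j-1)!}.
\end{equation}

Let $1<q<\infty$. Burkholder's inequality \cite{Burkholder} states that martingale differences $f_p$ satisfy $\lVert\sum f_p\rVert_q\ll_q\lVert(\sum|f_p|^2)^{1/2}\rVert_q$. Stein's inequality \cite[Chapter~IV]{Stein} states that, for arbitrary $f_p$,
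\begin{equation}\label{eq:Stein}
 \Bigl\lVert\Bigl(\sum_p|\E(f_p\mid\F_p)|^2\Bigr)^{1/2}\Bigr\rVert_q\ll_q\Bigl\lVert\Bigl(\sum_p|f_p|^2\Bigr)^{1/2}\Bigr\rVert_q .
\end{equation}
For $x\ge1$, let $S_x$ retain the terms $n\le x$ of a polynomial $\sum a_n\chi(n)$. Then
\begin{equation}\label{eq:Riesz}
 \Bigl\lVert\Bigl(\sum_j|S_{x_j}f_j|^2\Bigr)^{1/2}\Bigr\rVert_q\ll_q\Bigl\lVert\Bigl(\sum_j|f_j|^2\Bigr)^{1/2}\Bigr\rVert_q .
\end{equation}
Indeed, the projection $\Pi$ onto the rationals at most $1$ is bounded on $L^q$ by Bochner's theorem \cite[Theorem~8.7.2]{Rudin}. It is therefore bounded on $L^q(\ell^2)$, by Khintchine's inequality, and $|S_xf|=|\Pi(\overline{\chi(\lfloor x\rfloor)}f)|$.

\subsection{Prime sums and a Bessel function}

\begin{lemma}[Prime sums]\label{lem:primes}
Let $C$ be fixed.
\begin{enumerate}
\item[(i)] If $x\ge2$, $|t|\le1$ and $|\delta|\le C/\log x$, then
\[
 \sum_{p\le x}p^{-1+\delta-it}=\log\min(\log x,|t|^{-1})+O_C(1).
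\]
\item[(ii)] Let $X=\sum a_p\chi(p)$ and $X'=\sum b_p\chi(p)^2$ be finite sums with $|a_p|\le Cp^{-1/2}$ and $|b_p|\le C/p$. Then
\[
 \E\exp\bigl(2\Ree(X+X')\bigr)\ll_C\exp\bigl(\E|X|^2\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), replacing $\delta$ by $-1/\log x$ and then extending the sum to all primes each cost $O_C(1)$. The sum is therefore $\log\zeta(1+1/\log x+it)+O_C(1)$, which equals $-\log(1/\log x+it)+O_C(1)$.

In (ii), the expectation factors over the primes. By Taylor's formula and orthogonality, the factor at $p$ is $1+|a_p|^2+O_C(p^{-3/2})$.
\end{proof}

Let $I_\nu$ be the modified Bessel functions, so that $e^{x\cos\theta}=\sum_{\nu\in\mathbb Z}I_\nu(x)e^{i\nu\theta}$ and $I_\nu(x)\ge0$ for $x\ge0$. Put $\B(x)=I_0(2x)=\sum_{j\ge0}x^{2j}/j!^2$. We have
\begin{equation}\label{eq:Bessel}
 \B(|z|)=\int_\T e^{2\Ree(\omega z)}\dd\omega\quad(z\in\mathbb C),\qquad
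 \B(x)\asymp\frac{e^{2x}}{\sqrt{1+x}}\quad(x\ge0).
\end{equation}
The Poisson weight $e^{-x}x^j/j!$ is both $O((1+j)^{-1/2})$ and $O((1+x)^{-1/2})$. Also $e^{2\varepsilon x}\gg\sqrt{\varepsilon(1+x)}$ for $0<\varepsilon\le1$. Hence
\begin{equation}\label{eq:Bessel-bounds}
 \frac{x^{2j}}{j!^2}\ll\frac{\B(x)}{\sqrt{1+j}},\qquad e^{2x}\ll\varepsilon^{-1/2}\B\bigl((1+\varepsilon)x\bigr).
\end{equation}

\subsection{The weight $T$}

For $1\le m\le L$, the logarithmic derivative of $T$ is bounded on $[0,\infty)$. Thus
\begin{equation}\label{eq:slow}
 T(u)\asymp T(u')\qquad\text{whenever }|u-u'|\ll1 .
\end{equation}

\begin{lemma}[Evaluation of the integral]\label{lem:integral}
For $1\le m\le L$, the integral $\int_0^LT(u)\dd u$ is comparable to the right side of \eqref{eq:order}.
\end{lemma}

\begin{proof}
Put $x=(k-1)u$. The integral is comparable to that of
\[
 f(x)=(1+x)^{-\beta}e^{\psi(x)},\qquad \psi(x)=km\log(1+x/L)-x,
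\]
over $[0,(k-1)L]$. On this interval,
\[
 \psi'(x)=\frac{\Delta-x}{L+x},\qquad L\le L+x\le kL .
\]
In particular, $\psi(x)=O(1)$ for $x\ll U$. For any fixed $C\ge1$, the interval $[0,CU]$ therefore contributes the first term of \eqref{eq:order}.

If $\Delta\le\sqrt L$, then $\psi(x)\le O(1)-cx/U$ for some $c>0$. The range $x>U$ then contributes $O(U(1+U)^{-\beta})$, which is absorbed by the first term.

Suppose that $\Delta>\sqrt L$. We have $\Delta\le(k-1)L$ and
\[
 \psi(\Delta)=LQ(km/L),\qquad \psi(\Delta)-\psi(x)\asymp(x-\Delta)^2/L .
\]
So the range $x\ge\Delta/2$ contributes the second term of \eqref{eq:order}. If $C$ is large and $CU\le x\le\Delta/2$, then $(\log f)'(x)\gg1/U$. This remaining range contributes $O(Uf(\Delta/2))$, which is absorbed by the second term because $U\le\sqrt L$.
\end{proof}

\section{Reduction to an Euler-product integral}\label{sec:reduction}

For $2\le y\le N$, put $\sigma_y=\frac12-\frac1{10\log y}>\frac14$ and
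\[
 H_y(t)=\sum_{\substack{\Omega(n)=m-1\\ p\mid n\Rightarrow p\le y}}\frac{\chi(n)}{n^{\sigma_y+it}},
 \qquad \mu_y(J)=\int_J|H_y(t)|^2\dd t .
\]

\begin{proposition}[Square-function reduction]\label{prop:reduction}
We have
\[
 \norm D_{2k}^2\ll\frac N{\log N}\,\sup_{2\le y\le N}\norm{\mu_y([0,1))}_k .
\]
\end{proposition}

\begin{proof}
Let $G(x,y)$ be the sum of $\chi(n)$ over those $n\le x$ with $\Omega(n)=m-1$ that have no prime factor above $y$. Sorting by the largest prime factor gives
\[
 D=\sum_{p\le N}\chi(p)G(N/p,p),
\]
and the summands are martingale differences for $(\F_p)$.

Put $y_j=N^{e^{-j}}$. Sums over $j$ will be over the $j\ge0$ with $y_j\ge2$. If $y_{j+1}<p\le y_j$ and $x\ge N/p$, then
\[
 G(N/p,p)=\E\bigl(S_{N/p}G(x,y_j)\mid\F_p\bigr).
\]
We apply Burkholder's inequality, then \eqref{eq:Stein}, and then \eqref{eq:Riesz}, to obtain
\[
 \norm D_{2k}^2\ll\Bigl\lVert\sum_j\sum_{y_{j+1}<p\le y_j}\int_{N/p}^{eN/p}|G(x,y_j)|^2\,\frac{\dd x}x\Bigr\rVert_k .
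\]
Each integral is a finite convex combination, so \eqref{eq:Riesz} does apply.

Given $x$ and $j$, the number of primes $p\in(y_{j+1},y_j]$ with $N/x\le p\le eN/x$ is $O(N/(x\log y_j))$. It is zero unless $x\ge N/y_j$, and in that case
\[
 x^{-2}\le(N/y_j)^{2\sigma_{y_j}-1}x^{-1-2\sigma_{y_j}}=e^{-(e^j-1)/5}x^{-1-2\sigma_{y_j}} .
\]
Plancherel's theorem gives
\[
 \int_1^\infty|G(x,y)|^2\frac{\dd x}{x^{1+2\sigma_y}}=\frac1{2\pi}\int_\R\frac{|H_y(t)|^2}{\sigma_y^2+t^2}\dd t .
\]
The law of $H_y$ is invariant under translation of $t$. By Minkowski's inequality over unit intervals, the $L^k$-norm of the last integral is $O(\norm{\mu_y([0,1))}_k)$. The proposition follows because $1/\log y_j=e^j/\log N$ and $\sum_je^je^{-(e^j-1)/5}<\infty$.
\end{proof}

\section{Moments of the Euler-product integral}\label{sec:euler}

The aim of this section is the following estimate.

\begin{proposition}[Euler-product moment bound]\label{prop:euler}
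For $k>1$, $1\le m\le L$ and $2\le y\le N$,
\[
 \E\,\mu_y([0,1))^k\ll\Bigl(\frac{L^{m-1}}{(m-1)!}\Bigr)^k\int_0^LT(u)\dd u .
\]
\end{proposition}

Fix $y$ and omit it from the notation. Let $h\ge0$ be the integer with $2^{h-1}<\log y\le2^h$. For $0\le v\le h$, put
\[
 Z_v(t)=\sum_{p\le y,\ \log p\le2^v}\frac{\chi(p)}{p^{\sigma+it}},\qquad
 Z^{(2)}(t)=\sum_{p\le y}\frac{\chi(p)^2}{p^{2\sigma+2it}} .
\]
Note that $p^{-\sigma}\le e^{1/10}p^{-1/2}$ for $p\le y$. By Lemma~\ref{lem:primes}(i), for $t,t'\in[0,1)$,
\begin{equation}\label{eq:cov}
 \E Z_v(t)\overline{Z_{v'}(t')}=\log\min\bigl(2^v,2^{v'},|t-t'|^{-1}\bigr)+O(1).
\end{equation}

\subsection{A pointwise majorant}

\begin{lemma}[Removing the degree restriction]\label{lem:majorant}
Let $0<\lambda\le1$ and $A_\lambda=m^{-1/2}\lambda^{1-m}$. Then
\[
 |H(t)|^2\ll A_\lambda\,\B\bigl(\sqrt\lambda\,|Z_h(t)|\bigr)\,\B\bigl(2|Z^{(2)}(t)|\bigr).
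\]
\end{lemma}

\begin{proof}
The number $H(t)$ is the coefficient of $z^{m-1}$ in
\[
 \prod_{p\le y}\bigl(1-z\chi(p)p^{-\sigma-it}\bigr)^{-1}=e^{zZ_h(t)}g(z).
\]
For $|z|\le6/5$ we have $|z|p^{-\sigma}\le0.94\sqrt{2/p}$, and hence $\log g(z)=\frac12z^2Z^{(2)}(t)+O(1)$. By Cauchy's estimate, the $l$-th Taylor coefficient of $g$ is $O((5/6)^le^{|Z^{(2)}(t)|})$. With $x=\sqrt\lambda\,|Z_h(t)|$, the first bound in \eqref{eq:Bessel-bounds} gives
\[
 \lambda^{(m-1)/2}|H(t)|\ll e^{|Z^{(2)}(t)|}\sum_{l=0}^{m-1}\Bigl(\frac56\Bigr)^l\frac{x^{m-1-l}}{(m-1-l)!}
 \ll e^{|Z^{(2)}(t)|}\,m^{-1/4}\,\B(x)^{1/2}.
\]
Now square, and use the second bound in \eqref{eq:Bessel-bounds} with $\varepsilon=1$.
\end{proof}

\subsection{Patterns and boxes}

Put $d=\lceil k\rceil\ge2$ and $\alpha=k/d\in(\frac12,1]$. For $t,t'\in[0,1)$, let $\ell(t,t')$ be the largest $v\le h$ for which the dyadic intervals of length $2^{-v}$ containing $t$ and $t'$ are equal or adjacent. Then
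\begin{equation}\label{eq:ell}
 2^{\ell(t,t')}\asymp\min\bigl(2^h,|t-t'|^{-1}\bigr).
\end{equation}
The \emph{pattern} of a point of $[0,1)^d$ is the array $\ell_{ij}=\ell(t_i,t_j)$, $i\ne j$. To a pattern we attach the numbers
\begin{gather*}
 w=\min_{i\ne j}\ell_{ij},\qquad w^*=\max_{i\ne j}\ell_{ij},\qquad v_i=\min\Bigl(h,\,1+\max_{j\ne i}\ell_{ij}\Bigr),\\
 V=\sum_iv_i,\qquad \Lambda=\sum_{i\ne j}\ell_{ij},
\end{gather*}
where the last sum is over ordered pairs. The value $\ell=\ell(t,t')$ does not change when $t$ and $t'$ move within their dyadic intervals of length $2^{-\min(h,\ell+1)}$. The points with a given pattern therefore form a disjoint union of products $J_1\times\dots\times J_d$ of dyadic intervals with $|J_i|=2^{-v_i}$. We call these products the \emph{boxes} of the pattern. Since $\alpha\le1$,
\begin{equation}\label{eq:subadditive}
 \mu([0,1))^k=\Bigl(\sum_{\text{boxes}}\prod_i\mu(J_i)\Bigr)^\alpha\le\sum_{\text{boxes}}\prod_i\mu(J_i)^\alpha .
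\end{equation}

To handle the fractional power we compare $\mu(J_i)$ with a quantity that involves only the smaller primes. A similar use of H\"older's inequality appears in \cite{Harper19}.

\begin{lemma}[Estimate for one box]\label{lem:box}
For every box and every $0<\lambda\le1$,
\[
 \E\prod_i\mu(J_i)^\alpha\ll A_\lambda^k\,2^{-\alpha V}\,
 \frac{(1+w^*)^{(d-k)/2}}{(1+\lambda w)^{(d-1)/2}}\;2^{\lambda(kh-\alpha(1-\alpha)V+\alpha^2\Lambda)} .
\]
\end{lemma}

\begin{proof}
Fix $\tau_i\in J_i$ and put $X_i=\exp(2\sqrt\lambda\,|Z_{v_i}(\tau_i)|)$. H\"older's inequality gives
\begin{equation}\label{eq:holder}
 \E\prod_i\mu(J_i)^\alpha\le E_1^\alpha E_2^{1-\alpha},\qquad
 E_1=\E\prod_i\mu(J_i)X_i^{\alpha-1},\qquad E_2=\E\prod_iX_i^\alpha .
\end{equation}
For $\omega\in\T^d$, let
\[
 \Lambda(\omega)=\sum_{i\ne j}\ell_{ij}\Ree(\omega_i\overline{\omega_j})\le\Lambda-w\sum_{j\ge2}|\omega_j-\omega_1|^2 .
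\]
Integrating in $\omega_2,\dots,\omega_d$, we find that
\begin{equation}\label{eq:angles}
 \int_{\T^d}2^{\lambda\alpha^2\Lambda(\omega)}\dd\omega\ll(1+\lambda w)^{-(d-1)/2}\,2^{\lambda\alpha^2\Lambda}.
\end{equation}

Consider $E_1$. For $t_i\in J_i$, put $\Xi_i=Z_h(t_i)-(1-\alpha)Z_{v_i}(\tau_i)$. Every $\omega_i\in\T$ satisfies
\[
 X_i^{\alpha-1}\le\exp\bigl(-2(1-\alpha)\sqrt\lambda\,\Ree(\omega_iZ_{v_i}(\tau_i))\bigr).
\]
Lemma~\ref{lem:majorant} and \eqref{eq:Bessel} therefore give
\[
 \mu(J_i)X_i^{\alpha-1}\ll A_\lambda\int_{J_i}\int_{\T^2}
 \exp\Bigl(2\Ree\bigl(\sqrt\lambda\,\omega_i\Xi_i+2\omega_i'Z^{(2)}(t_i)\bigr)\Bigr)\dd\omega_i\dd\omega_i'\dd t_i .
\]
We have $|t_i-\tau_i|\le2^{-v_i}$ and $\ell_{ij}\le v_i,v_j\le h$. By \eqref{eq:cov} and \eqref{eq:ell},
\[
 \E|\Xi_i|^2=\bigl(h-(1-\alpha^2)v_i\bigr)\log2+O(1),\qquad
 \E\,\Xi_i\overline{\Xi_j}=\alpha^2\ell_{ij}\log2+O(1)\quad(i\ne j).
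\]
We multiply over $i$ and apply Lemma~\ref{lem:primes}(ii) with $X=\sqrt\lambda\sum_i\omega_i\Xi_i$. Together with \eqref{eq:angles}, this yields
\[
 E_1\ll A_\lambda^d\,2^{-V}(1+\lambda w)^{-(d-1)/2}\,2^{\lambda(dh-(1-\alpha^2)V+\alpha^2\Lambda)} .
\]

For $E_2$, use \eqref{eq:Bessel-bounds} with $\varepsilon=1/(1+w^*)$:
\[
 X_i^\alpha\ll(1+w^*)^{1/2}\int_\T\exp\bigl(2(1+\varepsilon)\alpha\sqrt\lambda\,\Ree(\omega_iZ_{v_i}(\tau_i))\bigr)\dd\omega_i .
\]
The second moment of $\sum_i\omega_iZ_{v_i}(\tau_i)$ is $(V+\Lambda(\omega))\log2+O(1)$. This is $O(1+w^*)$, so multiplying it by $(1+\varepsilon)^2$ changes it by $O(1)$. Lemma~\ref{lem:primes}(ii) and \eqref{eq:angles} give
\[
 E_2\ll(1+w^*)^{d/2}(1+\lambda w)^{-(d-1)/2}\,2^{\lambda\alpha^2(V+\Lambda)} .
\]
Substituting both bounds in \eqref{eq:holder} and using $\alpha d=k$ proves the lemma.
\end{proof}

\subsection{Summation over clusters}

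Put $\lambda^*=\min(1,1/(k-\frac12))$. Then
\begin{equation}\label{eq:lambda-star}
 k\lambda^*>1,\qquad (k-\alpha)\lambda^*<1 .
\end{equation}
Let $\mathcal S(w)$ be the sum of $\E\prod_i\mu(J_i)^\alpha$ over all boxes whose pattern has minimum $w$.

\begin{lemma}[Contribution of one scale]\label{lem:scale}
Let $0\le w\le h$ and $u=w\log2$. For $0<\lambda\le\lambda^*$,
\[
 \mathcal S(w)\ll\bigl(A_\lambda e^{\lambda(L+(k-1)u)}\bigr)^k\,e^{-(k-1)u}\,\frac{(1+u)^{(d-k)/2}}{(1+\lambda u)^{(d-1)/2}} .
\]
\end{lemma}

\begin{proof}
Fix a pattern. For $1\le v\le h$, join $i$ and $j$ when $\ell_{ij}\ge v$. Call the components with at least two elements the \emph{clusters} at level $v$. Let $\sum_\Gamma$ denote summation over all levels and over all clusters $\Gamma$ at each level. Then
\begin{equation}\label{eq:clusters}
 V=\sum_\Gamma|\Gamma|+O(1),\qquad \Lambda\le\sum_\Gamma|\Gamma|(|\Gamma|-1).
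\end{equation}

Build a spanning tree on $\{1,\dots,d\}$ by adding edges in decreasing order of $\ell_{ij}$, skipping those that close a cycle. Its edges with $\ell_{ij}\ge v$ form a spanning tree of each cluster at level $v$. Hence the sum of $\ell_{ij}$ over the edges of the tree is $\sum_\Gamma(|\Gamma|-1)$. Each edge imposes $|t_i-t_j|\le2^{1-\ell_{ij}}$, so the points with this pattern have measure $O(2^{-\sum_\Gamma(|\Gamma|-1)})$. The number of boxes is therefore $O(2^{V-\sum_\Gamma(|\Gamma|-1)})$.

By Lemma~\ref{lem:box}, \eqref{eq:clusters} and $2^h\ll e^L$, the boxes of the pattern contribute
\begin{equation}\label{eq:pattern}
 \ll A_\lambda^ke^{k\lambda L}\,\frac{(1+w^*)^{(d-k)/2}}{(1+\lambda w)^{(d-1)/2}}\;
 2^{\sum_\Gamma(\alpha|\Gamma|-1)(\lambda\alpha|\Gamma|-1)} .
\end{equation}

Suppose that all $d$ indices form one cluster at level $v$. Then all the distances $|t_i-t_j|$ are $O(2^{-v})$, so $v\le w+O(1)$. Conversely, they do form one cluster at every level $v\le w$. There are thus $w+O(1)$ such levels, and each adds $(k-1)(k\lambda-1)$ to the last exponent in \eqref{eq:pattern}.

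Every other level $v\le w^*$ has at least one cluster, and all its clusters satisfy $2\le|\Gamma|\le d-1$. By \eqref{eq:lambda-star}, such a level adds at most $-c$ to the exponent, where
\[
 c=(2\alpha-1)\bigl(1-(k-\alpha)\lambda^*\bigr)>0 .
\]
The last factor in \eqref{eq:pattern} is therefore $O(e^{(k-1)(k\lambda-1)u}\,2^{-c(w^*-w)})$.

At most $(1+w^*-w)^{d^2}$ patterns have given values of $w$ and $w^*$, and $1+w^*\le(1+w)(1+w^*-w)$. Summing over $w^*\ge w$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:euler}]
By \eqref{eq:subadditive}, it suffices to bound $\sum_w\mathcal S(w)$. Write $M=L^{m-1}/(m-1)!$ and $u=w\log2\le L+1$. With $\lambda_u$ as in \eqref{eq:lambda}, Stirling's formula gives
\begin{equation}\label{eq:stirling}
 A_{\lambda_u}e^{\lambda_u(L+(k-1)u)}=\frac{e^m(L+(k-1)u)^{m-1}}{m^{m-1/2}}\asymp M\Bigl(1+\frac{(k-1)u}L\Bigr)^{m}.
\end{equation}

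If $m\le L/(2k)$, we take $\lambda=\lambda_u$ in Lemma~\ref{lem:scale} and obtain
\[
 \mathcal S(w)\ll M^k(1+u)^{1/2}e^{-(k-1)u/2}.
\]
The sum is $O(M^k)$, which suffices because $\int_0^LT\gg1$.

Let $m>L/(2k)$, so that $\lambda_u\gg1$. When $\lambda_u\le\lambda^*$, the same choice gives $\mathcal S(w)\ll M^kT(u)$. If $\lambda_0>\lambda^*$, the remaining values are those with $u<u_1$, where $\lambda_{u_1}=\lambda^*$. We have $u_1<L$, since $\lambda_L\le1/k$. For these values we take $\lambda=\lambda^*$ and use \eqref{eq:stirling} at $u_1$:
\[
 \mathcal S(w)\ll M^kT(u_1)\,(1+u_1-u)^{\beta}e^{-(k-1)(k\lambda^*-1)(u_1-u)} .
\]
By \eqref{eq:lambda-star}, these terms sum to $O(M^kT(u_1))$. The proposition now follows from \eqref{eq:slow}.
\end{proof}

\section{Test functions and the lower bound}\label{sec:lower}

\begin{proposition}[Lower bound]\label{prop:lower}
For $k\ge2$ and $1\le m\le L$, we have $\Rat_k(N,m)\gg\int_0^LT(u)\dd u$.
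\end{proposition}

If $m\le L/(2k)$, the integral is bounded and the claim follows from $\Rat_k\ge1$. We assume from now on that $L/(2k)<m\le L$.

Put $q=k/(k-1)\in(1,2]$, $K=32k$ and $p_0=100k^2$. Let $u_0\ge\log(10K)$ be a sufficiently large constant depending on $k$. Fix $u$ with $u_0\le u\le L-u_0$, and set
\[
 y=\exp(e^u),\qquad \lambda=\lambda_u\asymp1,\qquad z=(k-1)\sqrt\lambda\asymp1 .
\]
Then $y^{5K}\le\sqrt N$. Define
\[
 Z(t)=\sum_{p_0<p\le y}\frac{\chi(p)}{p^{1/2+it}},\qquad \Psi(t)=\B\bigl(z|Z(t)|\bigr),\qquad
 \Phi(\xi)=\int_\R e^{-it\xi}\,\Psi(t)e^{-t^2}\dd t .
\]
Our test function is
\[
 W_u=\sum_{\substack{y<P,P'\le y^{5K}\\ P\ne P'}}\frac{\chi(P/P')}{\sqrt{PP'}}\;\Phi\Bigl(\log\frac P{P'}\Bigr).
\]
It is $\F_{y^{5K}}$-measurable, and $\E(W_u\mid\F_y)=0$.

\subsection{The norm of the test function}

\begin{lemma}[Dual norm]\label{lem:norm}
We have $\norm{W_u}_q\ll u^{-1/(2k)}\exp(qz^2u-u/k)$.
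\end{lemma}

\begin{proof}
We first sample $\Phi$ on unit intervals, as in \cite[Section~7.2]{Chen}. For an interval $J$ of length one, Chebyshev's estimate gives
\[
 \sum_{\substack{y<P,P'\le y^{5K}\\ \log(P/P')\in J}}\frac1{PP'}\ll\frac1{\log y}=e^{-u}.
\]
Moreover, $\sup_J|\Phi|^2\ll\int_J(|\Phi|^2+|\Phi'|^2)$. The characters $\chi(P/P')$ with $P\ne P'$ are orthonormal and independent of $\F_y$. By Plancherel's theorem,
\[
 \E(|W_u|^2\mid\F_y)\ll e^{-u}\int_\R\Psi(t)^2e^{-t^2}\dd t .
\]
Divide $\R$ into intervals of length $e^{-u}$. Since $q/2\le1$, Jensen's inequality, subadditivity and translation invariance give
\begin{equation}\label{eq:W-sup}
 \E|W_u|^q\ll e^{(1-q)u}\,\E\sup_{0\le t\le e^{-u}}\Psi(t)^q .
\end{equation}

For complex $t$, the function $\Psi(t)=\sum_j|z^jZ(t)^j/j!|^2$ is subharmonic, and hence so is $\Psi^q$. The supremum in \eqref{eq:W-sup} is thus at most four times the mean of $\Psi^q$ over the disc $|t|\le2e^{-u}$.

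Fix $t$ in this disc and put $x=z|Z(t)|$. By Lemma~\ref{lem:primes}, we have $\E|Z(t)|^2=u+O(1)$ and $\E\,\B(qx)\ll e^{q^2z^2u}$. If $x\ge z^2u/4$, then \eqref{eq:Bessel} gives $\B(x)^q\ll u^{(1-q)/2}\B(qx)$. Otherwise $\B(x)^q\le e^{qz^2u/2}$. Consequently,
\[
 \E\,\Psi(t)^q\ll u^{(1-q)/2}e^{q^2z^2u}.
\]
Insert this in \eqref{eq:W-sup} and use $(q-1)/q=1/k$.
\end{proof}

\subsection{The pairing}

Put $\gamma_p=e^{-z^2/p}/p$, and let $\gamma(n)=\prod_{p\mid n}\gamma_p$. Let $\mathcal A_j$ be the set of pairs $(a,b)$ with $\Omega(a)=\Omega(b)=j$ such that $ab$ is squarefree, $ab\le y^K$, and all prime factors of $ab$ lie in $(p_0,y]$.

\begin{lemma}[Counting coprime pairs]\label{lem:pairs}
For $1\le j\le ku$, we have $\sum_{(a,b)\in\mathcal A_j}\gamma(ab)\gg u^{2j}/j!^2$.
\end{lemma}

\begin{proof}
Let $S=\sum_{p_0<p\le y}\gamma_p=u+O(1)$. Then $S\ge u/2$, because $u_0$ is large. Choose $2j$ primes independently with probabilities $\gamma_p/S$. The probability of a repetition is at most $2j^2S^{-2}\sum_{p>p_0}p^{-2}\le1/4$. The logarithm of their product has mean at most
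\[
 \frac{2j}S\sum_{p\le y}\frac{\log p}p\le8k\log y,
\]
so the product exceeds $y^K$ with probability at most $1/4$. The sum in the lemma is therefore at least $\frac12S^{2j}/j!^2$. Finally, $S^{2j}\gg u^{2j}$ because $j\ll u$.
\end{proof}

\begin{lemma}[Pairing with $|D|^2$]\label{lem:pairing}
We have $\E(|D|^2W_u)\gg\pi_m(N)\,T(u)^{1/k}\norm{W_u}_q$.
\end{lemma}

\begin{proof}
By \eqref{eq:Bessel} and the generating series of the $I_\nu$, we have the absolutely convergent expansion
\[
 \Psi(t)=\sum_r\chi(r)\,r^{-it}\prod_{p_0<p\le y}I_{\nu_p}(2z/\sqrt p),
\]
where $r=\prod_{p_0<p\le y}p^{\nu_p}$ runs over the rationals with $\sum_p\nu_p=0$. The Fourier transform of $e^{-t^2}$ is positive. Hence all Fourier coefficients of $W_u$ are nonnegative, as are those of $|D|^2$. We may therefore discard any terms in Parseval's formula.

Put $x=(k-1)\lambda u\asymp u$, so that $m=x+\lambda L$. We keep only the frequencies $aP/(bP')$ with
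\[
 |j-x|\le\sqrt x,\qquad (a,b)\in\mathcal A_j,\qquad y^{3K}<P'\le y^{4K},\qquad \frac{bP'}{2a}\le P\le\frac{bP'}a,\qquad P\ne P'.
\]
These frequencies are distinct. They satisfy $y<P\le y^{5K}$, $bP'\le\sqrt N$ and $1\le j\le ku$.

For $\xi\ge0$ we have $I_1(2\xi)\ge\xi$ and $1+\xi^2\le I_0(2\xi)\le e^{\xi^2}$. The coefficient of $W_u$ at a retained frequency is therefore
\[
 \gg\frac{e^{z^2u}z^{2j}}{\sqrt{abPP'}}\prod_{p\mid ab}e^{-z^2/p}.
\]
The matching coefficient of $|D|^2$ counts the pairs $(aPc,\,bP'c)$ with $c\le N/(bP')$ and $\Omega(c)=m-j-1$. Since $m-j-1=\lambda L+O(\sqrt L)$, estimate \eqref{eq:SS} shows that this count is
\[
 \gg\frac N{bP'\log N}\,\frac{L^{m-j-2}}{(m-j-2)!}.
\]

Note that $bP'\asymp\sqrt{abPP'}$. For fixed $a,b,P'$, the sum of $1/P$ is $\gg1/\log y=e^{-u}$. The sum of $1/P'$ is $\gg1$. Lemma~\ref{lem:pairs} now gives
\begin{align*}
 \E(|D|^2W_u)&\gg\frac{Ne^{z^2u-u}}{\log N}\sum_{|j-x|\le\sqrt x}\frac{(zu)^{2j}}{j!^2}\,\frac{L^{m-j-2}}{(m-j-2)!}\\
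 &=\frac{Ne^{z^2u-u}}{\log N}\,\lambda^{2-m}\sum_{|j-x|\le\sqrt x}\Bigl(\frac{x^j}{j!}\Bigr)^2\frac{(\lambda L)^{m-j-2}}{(m-j-2)!}.
\end{align*}
There are $\gg\sqrt u$ terms, and by Stirling's formula each is $\gg e^{2x+\lambda L}/(u\sqrt L)$.

We divide by the bound in Lemma~\ref{lem:norm} and use $(q-1)z^2u=x$. This gives
\[
 \frac{\E(|D|^2W_u)}{\norm{W_u}_q}\gg\frac N{\log N}\,\frac{\lambda^{-m}e^m}{\sqrt L}\;u^{-\beta/k}e^{-(k-1)u/k}.
\]
Since $m\asymp L$, we have
\[
 \frac{\lambda^{-m}e^m}{\sqrt L}\asymp\frac{L^{m-1}}{(m-1)!}\Bigl(1+\frac{(k-1)u}L\Bigr)^m .
\]
The lemma follows from \eqref{eq:SS} and \eqref{eq:T}.
\end{proof}

\subsection{Adding the scales}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $\E_j$ be conditional expectation with respect to the primes $p\le\exp(e^{ju_0})$. For $k\ge2$ and every $f\in L^k$,
\begin{equation}\label{eq:cotype}
 \sum_j\norm{\E_{j+1}f-\E_jf}_k^k\le2^k\norm f_k^k .
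\end{equation}
This follows by interpolating between orthogonality in $L^2$ and the trivial bound in $L^\infty$.

Take $f=|D|^2$ and $u=ju_0$, where $1\le j\le L/u_0-1$. Then $\E_{j+1}W_u=W_u$ and $\E_jW_u=0$, so $\E(fW_u)=\E((\E_{j+1}f-\E_jf)W_u)$. By H\"older's inequality and Lemma~\ref{lem:pairing},
\[
 \norm{\E_{j+1}f-\E_jf}_k^k\gg\pi_m(N)^k\,T(ju_0).
\]
Sum over $j$, and apply \eqref{eq:cotype} and \eqref{eq:slow}.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Propositions~\ref{prop:reduction} and~\ref{prop:euler}, together with \eqref{eq:SS}, give $\Rat_k\ll\int_0^LT$ for $k>1$. Proposition~\ref{prop:lower} gives the reverse inequality for $k\ge2$. Lemma~\ref{lem:integral} evaluates the integral.
\end{proof}

\subsection{Large degrees}

For $m>L$ it suffices to estimate the fourth moment.

\begin{lemma}[The range $m>L$]\label{lem:large}
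Let $k\ge2$. On a family of pairs with $m>L$, the ratio $\Rat_k$ is bounded if and only if $Y=N/2^m$ is bounded.
\end{lemma}

\begin{proof}
We first show that, for every pair $(N,m)$,
\begin{equation}\label{eq:count}
 \pi_m(N)\ll Y\log(2Y).
\end{equation}
For odd $n$, put $\tilde n=n/2^{\Omega(n)}$. Let $\mathcal O$ be the set of odd $n$ with $\tilde n\le Y$. Taking odd parts maps the integers counted by $\pi_m(N)$ injectively into $\mathcal O$. In bounding $|\mathcal O|$ we may assume that $Y\ge2$. We have
\[
 |\mathcal O|\log Y=\sum_{n\in\mathcal O}\log\frac Y{\tilde n}+\sum_{n\in\mathcal O}\ \sum_{\substack{p\ge3,\ \nu\ge1\\ (p/2)^\nu\le Y/\tilde n}}\log\frac p2 .
\]
With $X=Y/\tilde n$, the inner sum is at most $\sum_{p\le2X}\log X\ll X$. Hence
\[
 |\mathcal O|\log Y\ll Y\sum_{n\in\mathcal O}\frac1{\tilde n}\le Y\prod_{3\le p\le2Y}\Bigl(1-\frac2p\Bigr)^{-1}\ll Y(\log Y)^2,
\]
which proves \eqref{eq:count}. If $Y$ is bounded, then $D$ has boundedly many terms, and so $\Rat_k$ is bounded.

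Now let $Y$ be large, and put $j=\lfloor\log\log Y\rfloor<m$. Multiplication by $2^{m-j}$ and \eqref{eq:SS} give
\[
 \pi_m(N)\ge\pi_j(2^jY)\gg2^jY/\sqrt j .
\]
The coefficients of $D^2$ have sum $\pi_m(N)^2$. By \eqref{eq:count}, at most $\pi_{2m}(N^2)\ll Y^2e^j$ of them are nonzero. The Cauchy--Schwarz inequality yields
\[
 \Rat_k^{2/k}\ge\Rat_2\ge\frac{\pi_m(N)^2}{\pi_{2m}(N^2)}\gg\frac{(4/e)^j}j,
\]
and the right side tends to infinity with $Y$.
\end{proof}

\subsection{Proof of the comparison theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Pairs with bounded $N$ have bounded $\Rat_k$ and satisfy $N\le C2^m$ for a suitable $C$. For fixed $C$ and large $N$, each of \eqref{eq:small-k} and \eqref{eq:large-k} implies $m\le L$, whereas $N\le C2^m$ implies $m>L$. By Lemma~\ref{lem:large}, it remains to decide when the right side of \eqref{eq:order} is bounded for $m\le L$ and $N\to\infty$.

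Let $2\le k\le3$, so that $\beta\le1$. The first term is bounded exactly when $U$ is bounded, that is, when $|\Delta|\gg L$. If $\Delta\gg L$, the second term tends to infinity. If $\Delta<0$, it vanishes. This gives \eqref{eq:small-k}.

Let $k>3$, so that $\beta>1$. The first term is always bounded, and we need only consider $\tau=\Delta/\sqrt L>1$. The second term equals
\[
 L^{(1-\beta)/2}\,\tau^{-\beta}\exp\bigl(LQ(1+\tau/\sqrt L)\bigr).
\]
Here $LQ(1+\tau/\sqrt L)\asymp\tau^2$. Hence boundedness of this term forces $\tau^2\ll\log L$, and so does \eqref{eq:large-k}. In that range $LQ(1+\tau/\sqrt L)=\tau^2/2+o(1)$. The term is therefore bounded exactly when
\[
 \tau^2-\beta\log\tau^2\le(\beta-1)\log L+O(1).
\]
This is equivalent to $\tau^2\le(\beta-1)\log L+\beta\log\log L+O(1)$, which is \eqref{eq:large-k}.
\end{proof}

\section{Consequences}\label{sec:consequences}

\begin{corollary}[All moments]
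Let $m=m(N)$ satisfy $N/2^m\to\infty$. Then $\norm D_q\asymp_q\norm D_2$ for every $2<q<\infty$ if and only if $m=o(\log\log N)$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with arbitrarily large $k$.
\end{proof}

\begin{corollary}[Low moments]
Let $0<\varepsilon<1$ and $0<q<2$. Then $\norm D_q\asymp_{q,\varepsilon}\norm D_2$ uniformly for $1\le m\le(1-\varepsilon)\log\log N$.
\end{corollary}

\begin{proof}
Take $k=1+\varepsilon$. Then $\Delta\le-\varepsilon^2L$, so $\Rat_k$ is bounded by Theorem~\ref{thm:order}. H\"older's inequality between the exponents $q$ and $2k$ gives $\norm D_2\ll\norm D_q$.
\end{proof}

\begin{remark}[Arbitrary coefficients]
One may instead ask for the comparison to hold for every polynomial supported on $\{n\le N:\Omega(n)=m\}$. For $k\ge2$ this happens exactly when $\min(m,N/2^m)$ is bounded. Sufficiency follows from \eqref{eq:count} and from Bayart's inequality $\norm f_{2k}\le k^{m/2}\norm f_2$ for $m$-homogeneous $f$ \cite{Bayart}. For necessity, take $f=\chi(2)^{m-j}(\chi(2)+\chi(3))^j$ with $j\le m$ and $(3/2)^j\le N/2^m$. Then $\norm f_4^4/\norm f_2^4=\binom{4j}{2j}\big/\binom{2j}j^2\asymp\sqrt j$.
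\end{remark}

\begin{thebibliography}{99}

\bibitem{Bayart} F. Bayart, \emph{Hardy spaces of Dirichlet series and their composition operators}, Monatsh. Math. \textbf{136} (2002), 203--236.

\bibitem{BS} A. Bondarenko and K. Seip, \emph{Helson's problem for sums of a random multiplicative function}, Mathematika \textbf{62} (2016), 101--110.

\bibitem{Burkholder} D. L. Burkholder, \emph{Martingale transforms}, Ann. Math. Statist. \textbf{37} (1966), 1494--1504.

\bibitem{Chen} B. Chen, X. Fang, F. Guo, S. Hou, Y. Shao and Q. Zhou, \emph{The local embedding problem for Hardy spaces of Dirichlet series}, arXiv:2609.11560.

\bibitem{Harper13} A. J. Harper, \emph{On the limit distributions of some sums of a random multiplicative function}, J. Reine Angew. Math. \textbf{678} (2013), 95--124.

\bibitem{Harper20} A. J. Harper, \emph{Moments of random multiplicative functions, I: Low moments, better than squareroot cancellation, and critical multiplicative chaos}, Forum Math. Pi \textbf{8} (2020), e1.

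\bibitem{Harper19} A. J. Harper, \emph{Moments of random multiplicative functions, II: High moments}, Algebra Number Theory \textbf{13} (2019), 2277--2321.

\bibitem{HNR} A. J. Harper, A. Nikeghbali and M. Radziwi{\l}{\l}, \emph{A note on Helson's conjecture on moments of random multiplicative functions}, in: Analytic Number Theory, Springer, 2015, 145--169.

\bibitem{HL} W. Heap and S. Lindqvist, \emph{Moments of random multiplicative functions and truncated characteristic polynomials}, Q. J. Math. \textbf{67} (2016), 683--714.

\bibitem{HLS} H. Hedenmalm, P. Lindqvist and K. Seip, \emph{A Hilbert space of Dirichlet series and systems of dilated functions in $L^2(0,1)$}, Duke Math. J. \textbf{86} (1997), 1--37.

\bibitem{Hough} B. Hough, \emph{Summation of a random multiplicative function on numbers having few prime factors}, Math. Proc. Cambridge Philos. Soc. \textbf{150} (2011), 193--214.

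\bibitem{KP} J.-P. Kahane and J. Peyri\`ere, \emph{Sur certaines martingales de Benoit Mandelbrot}, Adv. Math. \textbf{22} (1976), 131--145.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative Number Theory I: Classical Theory}, Cambridge University Press, 2007.

\bibitem{Rudin} W. Rudin, \emph{Fourier Analysis on Groups}, Interscience, 1962.

\bibitem{SS} E. Saksman and K. Seip, \emph{Some open questions in analysis for Dirichlet series}, Contemp. Math. \textbf{679} (2016), 179--191; arXiv:1601.01616.

\bibitem{Stein} E. M. Stein, \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
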